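\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gray}{\ensuremath{\mathbf{Gray}}}
\newcommand{\GrayCat}{\ensuremath{\mathbf{Gray}\text{-}\mathbf{Cat}}}
\newcommand{\Ps}{\mathrm{Ps}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

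\title[A short construction of a closed structure on Gray-Cat]{A short construction of the semi-strictly generated closed structure on $\mathbf{Gray}$-$\mathbf{Cat}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of Miranda's theorem \cite{Mi} that the semi-strictly generated homs of \Gray-categories underlie a closed structure on \GrayCat. Treating transformations as variables lets the closed structure on $2$-categories supply every equation involving a higher cell. Three explicit calculations remain, each a chain of four $3$-cells. The associativity axiom follows from naturality by counting dimensions. The proof applies equally to the homs of unital transformations considered by Bourke and Lobbia \cite{BL}.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

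\Gray-categories are categories enriched over a closed structure on $2$-categories whose internal homs contain the pseudonatural transformations. To repeat this one dimension higher, one wants a closed structure on \GrayCat\ whose internal homs contain trinatural transformations. The \emph{semi-strict} ones, which respect identities and composition of $1$-cells strictly, do not form a category, and this obstructs the closedness of Crans' tensor product \cite{Cr,BG}. Miranda \cite[Theorem 4.2.4]{Mi} proved that admitting all their composites is enough to obtain a closed structure.

The difficulty lies in the internal whiskering operators $L\colon[\B,\C]\to[[\A,\B],[\A,\C]]$, and we know of two earlier ways through it. Miranda treats each interchanger between transfors by a separate pasting argument, and then checks \Gray-functoriality and associativity one dimension at a time. Alternatively, as he notes, one can restrict the sharp closed structure of Bourke and Lobbia \cite{BL}. That structure comes from a skew multicategory, whose construction requires closedness and duality bijections for maps of up to four variables. The recent papers \cite{BL2,BL3} build on the same construction.

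\subsection{Our contributions}

We prove Miranda's theorem, with the same structure maps, as Theorem \ref{main}. The proof rests on three observations.

\begin{enumerate}
\item The components of a transformation $p$ depend pseudonaturally on $p$ itself. The interchanger of two transformations $p$ and $j$ at a $1$-cell $f$ is built by substituting such components into one another, so it is automatically a modification in $(p,j,f)$. Its modification axioms in these three variables are the equations proved by three separate pasting arguments in \cite[Propositions 3.3.1, 3.2.6 and 3.2.2]{Mi}.
\item Compositors can be absorbed into the notation. The equations not covered by (1) then reduce to the chains \eqref{chain1}, \eqref{chain2} and \eqref{chain3}.
\item The associativity axiom compares two functions of four cells. Their dimensions sum to at most three, so one of them is an object. In each of the four cases the axiom is a consequence of naturality.
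\end{enumerate}

We assume Gray's closed structure on $2$-categories, the calculus of mates, and the fact that transfors between two \Gray-categories form a \Gray-category. The last of these is needed to state the theorem. We use no earlier result about composing weak transfors along a \Gray-category.

The formulas defining $L$ are not new: versions of them appear in \cite{Bu,Go2,BL,Mi}. Observation (1) draws on the view of transformations as descent data, as in \cite[Part III]{Gu} and \cite{Bu}; compare also the centres of \cite{BM}. Observation (2) is a small piece of Gohla's resolution of a \Gray-category by paths \cite{Go}, and is close to the strictification in \cite{Mi2}. Observation (3) is related to the fact that the four-variable maps of \cite{BL} are specified by their restrictions to three variables. Our contribution is to use these ideas to remove most of the verification.

\subsection{Structure of the paper}

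\begin{itemize}
\item Section \ref{prelim} recalls closed structures and proves three general lemmas about transfors.
\item Section \ref{data} constructs the data of the closed structure and contains the three calculations.
\item Section \ref{axioms} proves the axioms.
\item Section \ref{relation} treats two variants of the internal hom.
\item The Appendices (Section \ref{appendix}) list the standard axioms (T1)--(T4), (M1)--(M3) and (P) for transfors, and the formulas (C1)--(C3) for their composites.
\end{itemize}

\begin{notation}
All \Gray-categories are small. We write $\phi;\phi'$ for the composite of $2$-cells $\phi\colon f\Rightarrow f'$ and $\phi'\colon f'\Rightarrow f''$, in diagrammatic order. Whiskering by $1$-cells is usually omitted, since it can be read off from the source. A composite $2$-cell is thus a word, and a composite $3$-cell is a chain of arrows, each of which rewrites a subword. Steps which rewrite disjoint subwords commute, because the homs are $2$-categories.

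The letter $\gamma$ denotes an interchanger or its inverse. It transposes two adjacent, horizontally composable $2$-cells. To \emph{conjugate} a $3$-cell is to transport it along specified isomorphisms at its source and target. The constraint of a pseudonatural transformation $\beta\colon H\Rightarrow H'$ at $u\colon x\to x'$ is oriented as $Hu;\beta_{x'}\to\beta_x;H'u$.
\end{notation}

\section{Preliminaries}\label{prelim}

\subsection{Closed structures}

\begin{definition}[\cite{EK}, in the form used in \cite{Mi}]\label{closed}
A \emph{closed structure} on a category $\mathcal E$ has as data a functor $[-,?]\colon\mathcal E^{\mathrm{op}}\times\mathcal E\to\mathcal E$, an object $\one$, extranatural maps $i_\A\colon\one\to[\A,\A]$, natural isomorphisms $c_\A\colon\A\to[\one,\A]$, and maps
\[L^\A\colon[\B,\C]\to[[\A,\B],[\A,\C]]\]
which are natural in $\B,\C$ and extranatural in $\A$. The axioms are as follows.
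\begin{enumerate}
\item The function $F\mapsto[\id,F]\cdot i_\A$ is a bijection $\mathcal E(\A,\B)\to\mathcal E(\one,[\A,\B])$.
\item $L^\A\cdot i_\B=i_{[\A,\B]}$.
\item $[i_\A,\id]\cdot L^\A=c_{[\A,\B]}$.
\item $[c_\A,\id]\cdot L^\one=[\id,c_\B]$ as maps $[\A,\B]\to[\A,[\one,\B]]$.
\item $[\id,L^\A]\cdot L^\B=[L^\A,\id]\cdot L^{[\A,\B]}\cdot L^\A$ as maps $[\C,\D]\to[[\B,\C],[[\A,\B],[\A,\D]]]$.
\end{enumerate}
\end{definition}

Write $\Ps(K,M)$ for the $2$-category of $2$-functors $K\to M$, pseudonatural transformations and modifications. This is the internal hom of the symmetric monoidal closed structure on $2$-categories given by the Gray tensor product $\otimes$; see \cite{Gr} and \cite[Chapter 3]{Gu}. Consider an expression in variables $x_i\in K_i$ with values in $M$. We say that it is \emph{functorial}, \emph{pseudonatural} or \emph{a modification} in these variables when it is given as a $0$-, $1$- or $2$-cell of $\Ps(K_1\otimes\dots\otimes K_r,M)$. By symmetry, the order of the variables does not matter. We need two standard facts.

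\begin{itemize}
\item[(G1)] The $1$-cells of $K_1\otimes\dots\otimes K_r$ are generated by those which move a single variable. So pseudonatural transformations can be compared, and the modification axiom can be checked, one variable at a time.
\item[(G2)] Let $t$ be an $m$-cell of $\Ps(K,M)$ and $u$ an $n$-cell of $\Ps(K'\otimes M,N)$, with $m+n\le2$. Substituting $t$ into $u$ gives an $(m+n)$-cell of $\Ps(K'\otimes K,N)$. For $m=n=1$, this is the invertible modification whose component at $(x',x)$ is the constraint of $u$ at the $1$-cell $(x',t_x)$.
\end{itemize}

Fact (G2) is composition in the \Gray-category \Gray, applied to $u$ and $1_{K'}\otimes t$. For example, composition in any \Gray-category is functorial in two variables. Hence whiskering a pseudonatural expression by a functorial one, in disjoint variables, gives a pseudonatural expression. Its constraints in the new variables are interchangers.

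\subsection{Transfors between $\mathbf{Gray}$-categories}

Write $\{\A,\B\}$ for the \Gray-category of \Gray-functors $\A\to\B$, unital trinatural transformations, trimodifications and perturbations, as described in Section \ref{appendix}. From now on, \emph{transformation} means unital trinatural transformation. A transformation $p\colon F\to G$ has components
\[p_X\colon FX\to GX,\quad p_f\colon p_Y\,Ff\Rightarrow Gf\,p_X,\quad p_\phi\colon F\phi;p_{f'}\to p_f;G\phi,\quad p_{g,f}\colon p_g;p_f\to p_{gf},\]
and each $p_f$ is the left adjoint in a specified adjoint equivalence. A trimodification $\sigma\colon p\Rightarrow q$ has components $\sigma_X$ and $\sigma_f\colon p_f;\sigma_X\to\sigma_Y;q_f$. Evaluation at an object is a \Gray-functor $\ev_X\colon\{\A,\B\}\to\B$.

\begin{definition}[\cite{Mi2,Mi}]\label{ssg}
A transformation $p$ is \emph{semi-strict} if all its compositors $p_{g,f}$ are identities. The \emph{semi-strictly generated hom} $[\A,\B]$ is the sub-\Gray-category of $\{\A,\B\}$ containing all objects, the composites of semi-strict transformations, and all $2$-cells and $3$-cells between these.
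\end{definition}

Every datum, axiom and operation in Section \ref{appendix} is expressed by \Gray-category operations. Therefore composition with a \Gray-functor on either side preserves them all, and makes $\{-,?\}$ a functor. We write these composites as $S\Phi$ and $\Psi F$, or as $S\cdot\Phi$ and $\Psi\cdot F$. We also put $S_*=\{\id,S\}$ and $F^*=\{F,\id\}$.

The first lemma reads the definitions with the transformation as a variable.

\begin{lemma}\label{variables}
Let $p,q,f,g$ be variables in the $2$-categories $\{\A,\B\}(F,G)$, $\{\A,\B\}(G,H)$, $\A(X,Y)$, $\A(Y,Z)$ respectively.
\begin{enumerate}
\item The expression $p_X$ is functorial in $p$. The expression $p_f$ is pseudonatural in $(p,f)$, with constraints $\sigma_f^{-1}$ at a trimodification $\sigma$ and $p_\phi$ at a $2$-cell $\phi$. The expression $p_{g,f}$ is a modification in $(p,g,f)$.
\item The equation $(q\circ p)_X=q_Xp_X$ holds between $2$-functors of $(q,p)$, and $(q\circ p)_f=p_f;q_f$ holds between pseudonatural transformations in $(q,p,f)$.
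\item Let $P,Q\colon K\to\{\A,\B\}(F,G)$ be $2$-functors. Suppose given, for all $X$ and $Y$, expressions $\tau_X\colon P_X\Rightarrow Q_X$ which are pseudonatural in $k\in K$, and invertible modifications $\tau_f\colon P_f;\tau_X\to\tau_Y;Q_f$ in $(k,f)$. Suppose that \textup{(M2)} and \textup{(M3)} hold at each object $k$. Then each $\tau(k)$ is a trimodification. Moreover, for each $\kappa\colon k\to k'$ the constraints $(\tau_X)_\kappa$ form a perturbation $P\kappa;\tau(k')\to\tau(k);Q\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part (1), $p_X$ is given by $\ev_X$. By closedness, we must show that $p\mapsto p_{(-)}$ is pseudonatural with values in $\Ps(\A(X,Y),\B(FX,GY))$. Its components are $1$-cells there by (T1), and its constraints are $2$-cells there by (M1). The constraints respect composition and identities by (C2), and are natural in perturbations by (P). The modification axiom for $p_{g,f}$ is (T2) in the variables $g,f$, and is (M2) in the variable $p$.

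The first equation of part (2) holds because $\ev_X$ is a \Gray-functor. In the second, the constraints in $f$ agree by (C1), and those in $p$ and $q$ agree by (C3).

For part (3), the modification axiom for $\tau_f$ in the variable $f$ is (M1). Now consider the axiom at $\kappa$, and use primes for values at $k'$. It contains the constraints $(P\kappa)_f^{-1}$ and $(Q\kappa)_f^{-1}$. After moving each of these to the other side, it equates the two composites
\[P_f;(P\kappa)_X;\tau'_X\longrightarrow\tau_Y;(Q\kappa)_Y;Q'_f\]
whose successive steps are $(P\kappa)_f,\ \tau'_f,\ (\tau_Y)_\kappa$ and $(\tau_X)_\kappa,\ \tau_f,\ (Q\kappa)_f$. By (C2), this equation is (P).
\end{proof}

The next lemma is an instance of doctrinal adjunction \cite{Ke}.

\begin{lemma}\label{mates}
Let $\sigma\colon p\Rightarrow q$ be a trimodification, with an adjoint equivalence $(\sigma_X,\sigma_X^*,\eta_X,\varepsilon_X)$ given for each $X$. Exactly one adjoint equivalence with left adjoint $\sigma$ has these components.
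\end{lemma}

\begin{proof}
Whiskering the given data yields adjoint equivalences in $\Ps(\A(X,Y),\B(FX,GY))$. In that $2$-category, form the mate
\[\sigma_Y^*;p_f\xrightarrow{\eta_X}\sigma_Y^*;p_f;\sigma_X;\sigma_X^*\xrightarrow{\sigma_f}\sigma_Y^*;\sigma_Y;q_f;\sigma_X^*\xrightarrow{\varepsilon_Y}q_f;\sigma_X^*.\]
By the triangle identities, (P) for $\eta$ and (P) for $\varepsilon$ each say that $\sigma_f^*$ is the inverse of this mate. This proves uniqueness, and we take it as the definition of $\sigma_f^*$. Axiom (M1) holds because the mate is a modification. Axioms (M2) and (M3) pass from $\sigma$ to $\sigma^*$ because mates respect pasting and identities \cite{KS}. The triangle identities hold componentwise.
\end{proof}

Call a family of \Gray-functors $e_i\colon\C\to\C_i$ \emph{$n$-faithful} if, for every $m\ge n$, parallel $m$-cells with the same image under every $e_i$ are equal. Any two objects count as parallel. The empty family is $4$-faithful.

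\begin{lemma}\label{faithful}
Let $(e_i)$ be an $n$-faithful family with domain $\C$, where $n\ge1$. Then the \Gray-functors $\ev_X$ for $X\in\A$, together with the $(e_i)_*$, form an $(n-1)$-faithful family with domain $\{\A,\C\}$. The same holds for $[\A,\C]$.
\end{lemma}

\begin{proof}
Let $\Phi,\Phi'$ be parallel $m$-cells with the same images, where $m\ge n-1$. Their components at objects agree. Every other datum of $\Phi$ is a cell of $\C$ of dimension at least $m+1\ge n$. This includes the right adjoints, units, counits and compositors when $m=1$. The boundary of such a datum is built from the boundary of $\Phi$ and from data of $\Phi$ of lower dimension. By induction on dimension, corresponding data of $\Phi$ and $\Phi'$ are parallel. They have the same images under the $e_i$, so they are equal.
\end{proof}

\section{The data of the closed structure}\label{data}

\subsection{Internal homs and the unit}

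\begin{proposition}\label{easy}
Let $\one$ be the terminal \Gray-category.
\begin{enumerate}
\item The homs $[\A,\B]$ form a subfunctor of $\{-,?\}$.
\item The maps $i_\A\colon\one\to[\A,\A]$ selecting $1_\A$ are extranatural, and satisfy axiom \textup{(1)} of Definition \ref{closed}.
\item We have $[\one,\A]=\{\one,\A\}$, and $\ev\colon[\one,\A]\to\A$ is a natural isomorphism. We denote its inverse by $c_\A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Composition with a \Gray-functor preserves identity compositors and composites of transformations, which gives part (1). Part (2) holds because $F1_\A=F=1_\B F$, and a \Gray-functor out of $\one$ is just an object. For part (3), axioms (T1), (T4) and (M3) force all data of a cell of $\{\one,\A\}$ to be identities, apart from its component at the unique object. Conversely, any such data satisfy the axioms. Naturality of $\ev$ is immediate.
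\end{proof}

\subsection{The internal whiskering operators on underlying categories}

We first construct $L$ for the homs $\{-,?\}$, and restrict it in Corollary \ref{restrict}. Throughout, $j\colon F\to G$ is a $1$-cell of $\{\A,\B\}$ and $p\colon S\to T$ is a $1$-cell of $\{\B,\C\}$.

Let $\mathbf a=(a_n,\dots,a_1)$ be a factorisation of a $1$-cell $a$ of $\B$. We only need $1\le n\le3$. Put $p_{\mathbf a}=p_{a_n};\dots;p_{a_1}$. By (T3), the compositors determine a single isomorphism $p_{\mathbf a}\to p_a$. Given $\theta\colon a\Rightarrow b$ and factorisations $\mathbf a,\mathbf b$, let
\[p[\theta]\colon S\theta;p_{\mathbf b}\longrightarrow p_{\mathbf a};T\theta\]
be the conjugate of $p_\theta$ by these isomorphisms. Refining the factorisations conjugates $p[\theta]$ by the corresponding compositors. The next lemma says that $p[-]$ behaves as though $p$ were semi-strict.

\begin{lemma}\label{paths}
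The $3$-cell $p[\theta]$ is natural in $\theta$, and $p[\theta;\theta']$ is $p[\theta']$ followed by $p[\theta]$. If $h$ is a $1$-cell, adjoined to both factorisations, then $p[h\theta]$ and $p[\theta h]$ are respectively
\begin{gather*}
S\theta;p_h;p_{\mathbf b}\xrightarrow{\gamma}p_h;S\theta;p_{\mathbf b}\xrightarrow{p[\theta]}p_h;p_{\mathbf a};T\theta,\\
S\theta;p_{\mathbf b};p_h\xrightarrow{p[\theta]}p_{\mathbf a};T\theta;p_h\xrightarrow{\gamma}p_{\mathbf a};p_h;T\theta.
\end{gather*}
\end{lemma}

\begin{proof}
Conjugate (T1) and (T2) by the isomorphisms $p_{\mathbf a}\to p_a$, $p_{\mathbf b}\to p_b$ and so on. These commute with the steps $\gamma$, since they act on disjoint subwords.
\end{proof}

A component $j_f$ always carries the factorisations $(j_Y,Ff)$ and $(Gf,j_X)$. So $p[j_f]$ is the composite
\begin{equation}\label{formula}
Sj_f;p_{Gf};p_{j_X}\xrightarrow{p_{Gf,j_X}}Sj_f;p_{Gf\,j_X}\xrightarrow{p_{j_f}}p_{j_Y\,Ff};Tj_f\xrightarrow{p_{j_Y,Ff}^{-1}}p_{j_Y};p_{Ff};Tj_f.
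\end{equation}

\begin{proposition}\label{interchange}
Let $\alpha\colon j\Rightarrow j'$ and $\sigma\colon p\Rightarrow q$ be trimodifications.
\begin{enumerate}
\item The cells $p_{j_X}$ and $p[j_f]$ form a trimodification $p_j\colon pG\circ Sj\Rightarrow Tj\circ pF$.
\item The cells $p_{\alpha_X}$ form an invertible perturbation $p_\alpha\colon(pG\circ S\alpha);p_{j'}\to p_j;(T\alpha\circ pF)$.
\item The cells $\sigma_{j_X}$ form an invertible perturbation $\sigma_j\colon p_j;(Tj\circ\sigma F)\to(\sigma G\circ Sj);q_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard $(p,j)$ as a variable in $K=\{\B,\C\}(S,T)\otimes\{\A,\B\}(F,G)$. Then $P=pG\circ Sj$ and $Q=Tj\circ pF$ are $2$-functors $K\to\{\A,\C\}(SF,TG)$. By Lemma \ref{variables}(1) and (G2), $p_{j_X}$ is pseudonatural in $(p,j)$, with constraints $p_{\alpha_X}$ and $\sigma_{j_X}^{-1}$.

For the same reason, each step of \eqref{formula} is an invertible modification in $(p,j,f)$. Indeed, the outer steps substitute functorial expressions into a modification, and the middle step substitutes one pseudonatural expression into another. By Lemma \ref{variables}(2), the source of \eqref{formula} is $P_f;p_{j_X}$ and its target is $p_{j_Y};Q_f$. All three claims therefore follow from Lemma \ref{variables}(3), once we check (M2) and (M3) for fixed $p$ and $j$.

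If $f$ is an identity then so is each step of \eqref{formula}, by (T1) and (T4). This is (M3). For (M2), take $f\colon X\to Y$ and $g\colon Y\to Z$. Consider the $2$-cell
\[j_g;j_f\colon(j_Z,Fg,Ff)\Rightarrow(Gg,j_Y,Ff)\Rightarrow(Gg,Gf,j_X),\]
with the factorisations shown. By Lemma \ref{paths}, $p[j_g;j_f]$ is the composite
\begin{equation}\label{chain1}
\begin{aligned}
Sj_g;Sj_f;p_{Gg};p_{Gf};p_{j_X}
&\xrightarrow{\ \gamma\ }Sj_g;p_{Gg};Sj_f;p_{Gf};p_{j_X}\\
&\xrightarrow{p[j_f]}Sj_g;p_{Gg};p_{j_Y};p_{Ff};Tj_f\\
&\xrightarrow{p[j_g]}p_{j_Z};p_{Fg};Tj_g;p_{Ff};Tj_f\\
&\xrightarrow{\ \gamma\ }p_{j_Z};p_{Fg};p_{Ff};Tj_g;Tj_f.
\end{aligned}
\end{equation}
By naturality in $j_{g,f}$, this composite is the conjugate of $p[j_{gf}]$ by the pair $Sj_{g,f},\,p_{Gg,Gf}$ at the source and the pair $p_{Fg,Ff},\,Tj_{g,f}$ at the target. By (C1), $P_{g,f}$ is the inverse of the first $\gamma$ followed by the first pair, and $Q_{g,f}$ is the last $\gamma$ followed by the second pair. Hence the two middle steps compose to the conjugate of $p[j_{gf}]$ by $P_{g,f}$ and $Q_{g,f}$. This is (M2).
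\end{proof}

\begin{proposition}\label{compositor}
For a further transformation $k\colon G\to H$, the cells $p_{k_X,j_X}$ form an invertible perturbation $p_{k,j}\colon(p_k\circ Sj);(Tk\circ p_j)\to p_{k\circ j}$.
\end{proposition}

\begin{proof}
By (C2) and (C3), the component at $f$ of the source trimodification is
\begin{equation}\label{chain2}
\begin{aligned}
Sj_f;Sk_f;p_{Hf};p_{k_X};p_{j_X}
&\xrightarrow{p[k_f]}Sj_f;p_{k_Y};p_{Gf};Tk_f;p_{j_X}\\
&\xrightarrow{\ \gamma\ }p_{k_Y};Sj_f;p_{Gf};Tk_f;p_{j_X}\\
&\xrightarrow{\ \gamma\ }p_{k_Y};Sj_f;p_{Gf};p_{j_X};Tk_f\\
&\xrightarrow{p[j_f]}p_{k_Y};p_{j_Y};p_{Ff};Tj_f;Tk_f.
\end{aligned}
\end{equation}
The two interchangers act on disjoint subwords, so we may reverse their order. By Lemma \ref{paths}, the first two steps then give $p[k_f\,j_X]$ and the last two give $p[k_Y\,j_f]$. Thus \eqref{chain2} is $p[(k\circ j)_f]$ for the factorisations $(k_Y,j_Y,Ff)$ and $(Hf,k_X,j_X)$. It is therefore the conjugate of $(p_{k\circ j})_f$ by $p_{k_X,j_X}$ and $p_{k_Y,j_Y}$, which is (P).
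\end{proof}

Give $p_j$ the adjoint equivalence which Lemma \ref{mates} provides from those on the $p_{j_X}$. We define $L=L^\A$ on a \Gray-functor $S$, a transformation $p$, a trimodification $\sigma$ and a perturbation $\Omega$ by
\begin{gather*}
L(S)=S_*,\qquad L(\sigma)_F=\sigma F,\qquad L(\sigma)_j=\sigma_j,\qquad L(\Omega)_F=\Omega F,\\
L(p)_F=pF,\qquad L(p)_j=p_j,\qquad L(p)_\alpha=p_\alpha,\qquad L(p)_{k,j}=p_{k,j}.
\end{gather*}
These are the formulas of \cite[Section 3]{Mi}. For every cell $\Psi$ of $\{\B,\C\}$, they give
\begin{align}
L(\Psi)_F&=\Psi\cdot F,&&\text{that is,}\quad\ev_F\cdot L=F^*,\tag{L1}\\
\ev_X\cdot L(\Psi)&=\Psi\cdot\ev_X,&&\text{that is,}\quad(\ev_X)_*\cdot L=(\ev_X)^*.\tag{L2}
\end{align}

\begin{proposition}\label{functor}
These formulas define a map of globular sets $L\colon\{\B,\C\}\to\{\{\A,\B\},\{\A,\C\}\}$ which preserves identity $1$-cells and composition of $1$-cells.
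\end{proposition}

\begin{proof}
By (T1) and (T4), $p_{1_F}$ is an identity trimodification. By uniqueness in Lemma \ref{mates}, it carries the identity adjoint equivalence. Every other axiom required of $L(\Psi)$ is an equation between parallel perturbations, so it can be checked after applying each $\ev_X$. By (L2), it then becomes the same axiom for $\Psi\cdot\ev_X$. So $L$ is well defined.

Let $r\colon R\to S$ be a transformation. By (L1) and (L2), $L(p\circ r)$ and $L(p)\circ L(r)$ agree under every $\ev_F$ and every $(\ev_X)_*$. It suffices to show that their trimodifications at each $j$ agree. The adjoint equivalences then agree by Lemma \ref{mates}, and the remaining data are parallel perturbations with equal components.

The two trimodifications are $(p\circ r)_j$ and $(pG\circ r_j);(p_j\circ rF)$, and they agree at objects. At $f$, each of them is
\begin{equation}\label{chain3}
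\begin{aligned}
Rj_f;r_{Gf};p_{Gf};r_{j_X};p_{j_X}
&\xrightarrow{\ \gamma\ }Rj_f;r_{Gf};r_{j_X};p_{Gf};p_{j_X}\\
&\xrightarrow{r[j_f]}r_{j_Y};r_{Ff};Sj_f;p_{Gf};p_{j_X}\\
&\xrightarrow{p[j_f]}r_{j_Y};r_{Ff};p_{j_Y};p_{Ff};Tj_f\\
&\xrightarrow{\ \gamma\ }r_{j_Y};p_{j_Y};r_{Ff};p_{Ff};Tj_f.
\end{aligned}
\end{equation}
For the first, substitute (C1) into \eqref{formula}; the two interchangers come from the compositors of $p\circ r$. For the second, (C3) identifies the first two steps with $(pG\circ r_j)_f$ and the last two with $(p_j\circ rF)_f$.

Finally, all components of $(1_S)_j$ are identities, so the same reduction shows that $L(1_S)$ is an identity.
\end{proof}

\subsection{Enrichment and naturality of the internal whiskering operators}

\begin{theorem}\label{whiskering}
The map $L$ is a \Gray-functor. For \Gray-functors $V\colon\C\to\C'$, $S\colon\B'\to\B$ and $F\colon\A'\to\A$, and any cell $\Psi$ of $\{\B,\C\}$, we have
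\begin{align}
L(V\cdot\Psi)&=V_*\cdot L(\Psi),\tag{N1}\\
L(\Psi\cdot S)&=L(\Psi)\cdot S_*,\tag{N2}\\
F^*\cdot L^\A(\Psi)&=L^{\A'}(\Psi)\cdot F^*.\tag{N3}
\end{align}
That is, $L$ is natural in $\C$ and $\B$, and extranatural in $\A$.
\end{theorem}

\begin{proof}
Applying Lemma \ref{faithful} twice to the empty family, we see that the evaluations at objects of $\{\A,\B\}$, together with the $(\ev_X)_*$, form a $2$-faithful family on the codomain of $L$. By (L1) and (L2), their composites with $L$ are \Gray-functors. Hence $L$ preserves any operation whose output is a $2$-cell or a $3$-cell, provided that the two cells being compared are parallel. For $2$-cells they are parallel by Proposition \ref{functor}. For $3$-cells, including interchangers, they are parallel by the case of $2$-cells.

Apart from $p[j_f]$ and the data determined by Lemma \ref{mates}, every datum of $L(\Psi)$ is obtained by evaluating $\Psi$ on components of cells of $\{\A,\B\}$. Such evaluation satisfies (N1)--(N3). So does $p[j_f]$, because
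\[(Vp)[j_f]=V(p[j_f]),\qquad(pS)[j_f]=p[(Sj)_f],\qquad p[(jF)_f]=p[j_{Ff}].\]
The adjoint equivalences then agree by uniqueness in Lemma \ref{mates}.
\end{proof}

\begin{corollary}\label{restrict}
The map $L$ restricts to a \Gray-functor $L^\A\colon[\B,\C]\to[[\A,\B],[\A,\C]]$ satisfying \textup{(L1)}, \textup{(L2)} and \textup{(N1)--(N3)}.
\end{corollary}

\begin{proof}
For $\Psi$ in $[\B,\C]$, restrict $L(\Psi)$ to $[\A,\B]$. The only $1$-cells of $\{\A,\C\}$ among its data have the form $Sj$ or $pF$, and these lie in $[\A,\C]$ by Proposition \ref{easy}(1). We thus obtain a \Gray-functor $[\B,\C]\to\{[\A,\B],[\A,\C]\}$.

If $p$ is semi-strict, then $p_{k,j}$ has identity components. By (P), its source and target coincide and it is an identity. So our \Gray-functor preserves semi-strict transformations, and therefore also their composites. The five equations are inherited.
\end{proof}

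\section{The axioms of the closed structure}\label{axioms}

This section uses only Lemma \ref{faithful}, Proposition \ref{easy}, the formula $L(S)=S_*$, and the equations (L1), (L2) and (N1)--(N3).

\subsection{The unit axioms}

\begin{proposition}\label{units}
Axioms \textup{(2)}, \textup{(3)} and \textup{(4)} of Definition \ref{closed} hold.
\end{proposition}

\begin{proof}
Axiom (2) says that $(1_\B)_*$ is an identity. After composing with the isomorphism $\ev$, axiom (3) says that $L(\Psi)_{1_\A}=\Psi$, which is a case of (L1). After composing with the isomorphism $\ev_*$, axiom (4) says that $\ev\cdot L^\one(\Psi)\cdot c_\A=\Psi$. By (L2), the left side is $\Psi\cdot\ev\cdot c_\A=\Psi$.
\end{proof}

\subsection{The associativity axiom}

\begin{proposition}\label{assoc}
Axiom \textup{(5)} of Definition \ref{closed} holds.
\end{proposition}

\begin{proof}
Put $\E=[\A,\B]$. The two sides of the axiom are the objects $\Lambda,\Lambda'$ of
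\[\big[[\C,\D],\ \big[[\B,\C],\ [\E,[\A,\D]]\big]\big]\]
given on cells $\Theta$ of $[\C,\D]$ by
\[\Lambda(\Theta)=L^\A\cdot L^\B(\Theta),\qquad\Lambda'(\Theta)=L^\E(L^\A(\Theta))\cdot L^\A.\]
Apply Lemma \ref{faithful} four times, starting from the empty family on $\D$. The resulting family is $0$-faithful. It therefore suffices to show that $\Lambda$ and $\Lambda'$ agree when any one of their four arguments is fixed at an object.

At an object $V\in[\C,\D]$, equation (N1) gives
\[\Lambda(V)=L^\A\cdot V_*=(V_*)_*\cdot L^\A=\Lambda'(V).\]
At an object $S\in[\B,\C]$, equations (L1), (N2) and (L1) give
\[\Lambda(\Theta)_S=L^\A(\Theta\cdot S)=L^\A(\Theta)\cdot S_*=\Lambda'(\Theta)_S.\]
At an object $F\in\E$, equations (L1), (N3), (L1) and (L2) give
\[\ev_F\cdot\Lambda(\Theta)=F^*\cdot L^\B(\Theta)=L^\A(\Theta)\cdot F^*=L^\A(\Theta)\cdot\ev_F\cdot L^\A=\ev_F\cdot\Lambda'(\Theta).\]
At an object $X\in\A$, write $e$ for each of the evaluations at $X$. Equations (L2) and (N3) give
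\[e_*\cdot\Lambda(\Theta)=e^*\cdot L^\B(\Theta)=L^\E(\Theta)\cdot e^*,\]
while (N1), (L2), (N2) and (L2) give
\begin{align*}
e_*\cdot\Lambda'(\Theta)&=L^\E(e\cdot L^\A(\Theta))\cdot L^\A=L^\E(\Theta\cdot e)\cdot L^\A\\
&=L^\E(\Theta)\cdot e_*\cdot L^\A=L^\E(\Theta)\cdot e^*.\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Miranda]\label{main}
The category \GrayCat\ has a closed structure whose internal hom is the semi-strictly generated hom of Definition \ref{ssg} and whose unit is the terminal \Gray-category. Its identity assigners $i$ and constant map assigners $c$ are those of Proposition \ref{easy}, and its internal whiskering operators $L$ are those of Corollary \ref{restrict}.
\end{theorem}

\begin{proof}
Proposition \ref{easy} and Corollary \ref{restrict} provide the data, their naturality and axiom (1). Propositions \ref{units} and \ref{assoc} provide the other axioms.
\end{proof}

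\section{Relation to the work of Bourke and Lobbia}\label{relation}

Semi-strictness played no part in the construction of $L$ or in Section \ref{axioms}. The same proof therefore gives a closed structure on \GrayCat\ with internal homs $\{\A,\B\}$. Up to orientation conventions, these are the sharp homs of \cite{BL}. This includes associativity for arbitrary unital transformations, which is the case left open by the direct method of \cite[Remark 5.0.1]{Mi}. We do not recover the tensor products of \cite{BL}, or its results on pseudomaps.

In \cite{BL3} a semi-strict transformation is also required to carry, at $gf$, the composite of its adjoint equivalences at $g$ and $f$. Theorem \ref{main} holds for this stronger notion too. The proof of Proposition \ref{easy} is unchanged, and in Corollary \ref{restrict} the extra condition passes from $p$ to $L(p)$ by uniqueness in Lemma \ref{mates}.

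\section{Conclusion}

The only calculations specific to the internal whiskering operators are \eqref{chain1}, \eqref{chain2} and \eqref{chain3}. They say that the formula $p[j_f]$ respects composition of $1$-cells in $f$, in $j$ and in $p$. Its behaviour on higher cells is supplied by the closed structure on $2$-categories, and the axioms of a closed structure then follow from evaluation and naturality.

\section{Appendices}\label{appendix}

\subsection{Transformations, trimodifications and perturbations}

We transcribe the definitions of \cite[Section 8.1]{Mi} into our notation, in the unital case. Below, $F,G\colon\A\to\B$ are \Gray-functors, $f\colon X\to Y$ and $g\colon Y\to Z$ are $1$-cells of $\A$, and $\phi\colon f\Rightarrow f'$ and $\psi\colon g\Rightarrow g'$ are $2$-cells.

\begin{definition}
A \emph{unital trinatural transformation} $p\colon F\to G$ has $1$-cells $p_X\colon FX\to GX$, adjoint equivalences with left adjoints $p_f\colon p_Y\,Ff\Rightarrow Gf\,p_X$, and invertible $3$-cells
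\[p_\phi\colon F\phi;p_{f'}\to p_f;G\phi,\qquad p_{g,f}\colon p_g;p_f\to p_{gf}.\]
These satisfy the following axioms.
\begin{itemize}
\item[(T1)] The cells $p_f$ and $p_\phi$ form a pseudonatural transformation in $f$. That is, $p_\phi$ is natural in $\phi$, the cell $p_{1_f}$ is an identity, and $p_{\phi;\phi'}$ is $p_{\phi'}$ followed by $p_\phi$.
\item[(T2)] The conjugates of $p_{g\phi}$ and $p_{\psi f}$ by compositors are respectively
\begin{gather*}
F\phi;p_g;p_{f'}\xrightarrow{\gamma}p_g;F\phi;p_{f'}\xrightarrow{p_\phi}p_g;p_f;G\phi,\\
F\psi;p_{g'};p_f\xrightarrow{p_\psi}p_g;G\psi;p_f\xrightarrow{\gamma}p_g;p_f;G\psi.
\end{gather*}
\item[(T3)] The two composites of compositors $p_h;p_g;p_f\to p_{hgf}$ are equal.
\item[(T4)] The adjoint equivalence at $1_X$ is the identity, and so are $p_{f,1}$ and $p_{1,f}$.
\end{itemize}
\end{definition}

\begin{remark}
In (T4) the whole adjoint equivalence is trivial, not just its left adjoint. This is the convention of \cite{BL}, whose sharp homs are identified with the unital ones in \cite{Mi}. Without it, $\ev\colon[\one,\A]\to\A$ need not be injective on $1$-cells.
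\end{remark}

\begin{definition}
A \emph{trimodification} $\sigma\colon p\Rightarrow q$ has $2$-cells $\sigma_X\colon p_X\Rightarrow q_X$ and invertible $3$-cells $\sigma_f\colon p_f;\sigma_X\to\sigma_Y;q_f$, satisfying the following axioms.
\begin{itemize}
\item[(M1)] The cells $\sigma_f$ form a modification in $f$. Here $Gf\,\sigma_X$ and $\sigma_Y\,Ff$ are pseudonatural in $f$ by means of interchangers.
\item[(M2)] The conjugate of $\sigma_{gf}$ by $p_{g,f}$ and $q_{g,f}$ is
\[p_g;p_f;\sigma_X\xrightarrow{\sigma_f}p_g;\sigma_Y;q_f\xrightarrow{\sigma_g}\sigma_Z;q_g;q_f.\]
\item[(M3)] The cell $\sigma_{1_X}$ is an identity.
\end{itemize}
A \emph{perturbation} $\Omega\colon\sigma\to\tau$ has $3$-cells $\Omega_X\colon\sigma_X\to\tau_X$, satisfying one axiom.
\begin{itemize}
\item[(P)] The composite of $\sigma_f$ followed by $\Omega_Y$ equals that of $\Omega_X$ followed by $\tau_f$.
\end{itemize}
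\end{definition}

\subsection{The $\mathbf{Gray}$-category of transfors}

Trihomomorphisms into a \Gray-category, with trinatural transformations, trimodifications and perturbations, form a \Gray-category \cite[Chapter 9]{Gu}. The \Gray-functors and unital transformations determine the sub-\Gray-category $\{\A,\B\}$, whose operations are as follows; see also \cite[Section 8.2]{Mi}. On components at objects, every operation is that of $\B$. Identity cells have identity components. The remaining components are given by three rules.

\begin{itemize}
\item[(C1)] For $p\colon F\to G$ and $q\colon G\to H$, we have $(q\circ p)_f=p_f;q_f$, with the composite adjoint equivalence. The cell $(q\circ p)_\phi$ is $p_\phi$ followed by $q_\phi$, and $(q\circ p)_{g,f}$ is
\[p_g;q_g;p_f;q_f\xrightarrow{\gamma}p_g;p_f;q_g;q_f\xrightarrow{p_{g,f};\,q_{g,f}}p_{gf};q_{gf}.\]
\item[(C2)] For $\sigma\colon p\Rightarrow p'$ and $\sigma'\colon p'\Rightarrow p''$, the cell $(\sigma;\sigma')_f$ is $\sigma_f$ followed by $\sigma'_f$.
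\item[(C3)] For $\sigma\colon p\Rightarrow p'$ and $\tau\colon q\Rightarrow q'$, the cells $(q\circ\sigma)_f$ and $(\tau\circ p)_f$ are respectively
\begin{gather*}
p_f;q_f;\sigma_X\xrightarrow{\gamma}p_f;\sigma_X;q_f\xrightarrow{\sigma_f}\sigma_Y;p'_f;q_f,\\
p_f;q_f;\tau_X\xrightarrow{\tau_f}p_f;\tau_Y;q'_f\xrightarrow{\gamma}\tau_Y;p_f;q'_f.
\end{gather*}
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BM} M. Batanin and M. Markl, \emph{Centers and homotopy centers in enriched monoidal categories}, Adv. Math. 230 (2012); arXiv:1109.4084.

\bibitem{BG} J. Bourke and N. Gurski, \emph{A cocategorical obstruction to tensor products of Gray-categories}, Theory Appl. Categ. 30 (2015); arXiv:1412.1320.

\bibitem{BL} J. Bourke and G. Lobbia, \emph{A skew approach to enrichment for Gray-categories}, Adv. Math. 434 (2023); corrected version arXiv:2212.12358.

\bibitem{BL2} J. Bourke and G. Lobbia, \emph{The symmetric skew monoidal structure of Gray-categories}, arXiv:2610.31410 (2026).

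\bibitem{BL3} J. Bourke and G. Lobbia, \emph{Semi-strict 4-categories as enriched categories}, arXiv:2610.31448 (2026).

\bibitem{Bu} L. Buhn\'e, \emph{Topics in three-dimensional descent theory}, PhD thesis, Universit\"at Hamburg, 2015.

\bibitem{Cr} S. E. Crans, \emph{A tensor product for Gray-categories}, Theory Appl. Categ. 5 (1999), 12--69.

\bibitem{EK} S. Eilenberg and G. M. Kelly, \emph{Closed categories}, in Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966, 421--562.

\bibitem{Go} B. Gohla, \emph{Mapping spaces of Gray-categories}, Theory Appl. Categ. 29 (2014), 100--187.

\bibitem{Go2} B. Gohla, \emph{Skew closed structure of Gray-categories}, arXiv:1610.03802 (2016).

\bibitem{Gr} J. W. Gray, \emph{Formal category theory: adjointness for 2-categories}, Lecture Notes in Math. 391, Springer, 1974.

\bibitem{Gu} N. Gurski, \emph{Coherence in three-dimensional category theory}, Cambridge Tracts in Math. 201, Cambridge University Press, 2013.

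\bibitem{Ke} G. M. Kelly, \emph{Doctrinal adjunction}, in Category Seminar, Lecture Notes in Math. 420, Springer, 1974, 257--280.

\bibitem{KS} G. M. Kelly and R. Street, \emph{Review of the elements of 2-categories}, in Category Seminar, Lecture Notes in Math. 420, Springer, 1974, 75--103.

\bibitem{Mi} A. Miranda, \emph{A semi-strictly generated closed structure on $\mathbf{Gray}$-$\mathbf{Cat}$}, arXiv preprint, November 2023.

\bibitem{Mi2} A. Miranda, \emph{Strictifying operational coherences and weak functor classifiers in low dimensions}, preprint, 2023.

\end{thebibliography}

\end{document}
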